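\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\eps}{\epsilon}

\title{Partial difference sets in abelian groups of non-prime power order, and McFarland's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask whether a nontrivial partial difference set (PDS) in an abelian group of non-prime power order must be of Latin square or negative Latin square type. For groups of order $\ell^sp^t$, where $\ell$ and $p$ are distinct odd primes, we show that every exception has one of two explicit forms, and that for given $\ell$ and $p$ only finitely many orders admit an exception. Any solution of Goormaghtigh's equation in coprime odd prime powers would produce an exception of the first form, so that form cannot be ruled out without settling this case of Goormaghtigh's problem. For groups whose order $v$, even or odd, has at least three prime divisors, we show that $\Delta/v$ is a power of $2$. As an application, we prove McFarland's conjecture on abelian difference sets with multiplier $-1$ for all such groups.
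\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $v$ with identity $e$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-{\it partial difference set} (PDS) if a non-identity element of $G$ is a quotient of two elements of $D$ in $\lambda$ ways when it lies in $D$, and in $\mu$ ways when it does not. We call $D$ {\it regular} if it is closed under inversion and $e\notin D$. A regular PDS is {\it trivial} if $D\cup\{e\}$ or $G\setminus D$ is a subgroup. The nontrivial regular PDSs are the connection sets of the primitive strongly regular Cayley graphs on $G$. A PDS with parameters
$$(n^2,\ r(n-\eps),\ \eps n+r^2-3\eps r,\ r^2-\eps r)$$
is of {\it Latin square type} if $\eps=1$, and of {\it negative Latin square type} if $\eps=-1$. As usual, we put $\beta=\lambda-\mu$ and $\Delta=\beta^2+4(k-\mu)$. For a nontrivial regular PDS with $\Delta$ a square, these two types together are characterized by $\Delta=v$.

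In $p$-groups there are many PDSs of other types, see Ma's survey \cite{MA94b}. In abelian groups of non-prime power order, the only ones we know come from McFarland's $(4000,775,150)$ difference set \cite{McF}. Wang \cite{Wang} used Ma's theorem on sub-partial difference sets \cite{MA94a} and a variance argument to restrict the parameter $r$, under the assumption that the PDS is of (negative) Latin square type. The orders of abelian groups with a Paley type PDS were determined in \cite{Polhill,WangPaley}, and De Winter and Wang \cite{DW} showed that there is no nontrivial PDS of order $8p^3$ for odd primes $p$.

The question whether other types exist contains a well-known problem. A difference set is {\it reversible} if it is closed under inversion, and every abelian difference set with multiplier $-1$ has a reversible translate. McFarland conjectured that a nontrivial abelian reversible difference set either has $v=4(k-\lambda)$ or has, up to complements, the parameters $(4000,775,150)$. Ma \cite{MA91} deduced this from two Diophantine conjectures. Le and Xiang \cite{LX} proved the first of them. For the second we know only partial results, see \cite{LS}.

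In this article we restrict the type itself. We compare the restrictions of a PDS to several Hall subgroups at once. For two odd primes, the resulting quadratic relation splits into two factors, and the denominator of one rational number then gives strong information. For three primes we get linear relations, which prove McFarland's conjecture for all orders not of the form $2^sp^t$. We do not obtain a complete classification, and the cases that remain are listed at the end.

\section{Main results}

A subset $D\subseteq G\setminus\{e\}$ which is closed under inversion is a PDS if and only if $\chi(D)$ takes at most two values on the nonprincipal characters $\chi$. These values are $(\beta\pm\sqrt\Delta)/2$. We also use the following facts, which are collected in \cite{MA94b} and in the introduction of \cite{DW}.

\begin{proposition}{\rm (\cite{MA84,MA94b})}\label{Ma}
Let $D$ be a regular PDS in an abelian group $G$ of order $v$, with $D\ne\emptyset$ and $D\neq G\setminus\{e\}$.
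\begin{itemize}
\item[{\rm (i)}] $D$ is nontrivial if and only if $-\sqrt\Delta<\beta<\sqrt\Delta-2$.
\item[{\rm (ii)}] If $D$ is nontrivial and $v$ is not a prime power, then $\delta=\sqrt\Delta$ is an integer dividing $v$ and $2k-\beta$, and $v$, $\delta$ and $v/\delta$ have the same prime divisors.
\end{itemize}
\end{proposition}

Our first theorem deals with two odd primes.

\begin{theorem}\label{two}
Let $\ell$ and $p$ be distinct odd primes, and let $G=N\times H$ be abelian with $|N|=\ell^s$, $|H|=p^t$ and $s,t\ge1$. Let $D$ be a nontrivial regular PDS in $G$ which is neither of Latin square nor of negative Latin square type. Then, possibly after interchanging the roles of $N$ and $H$, one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $N\setminus\{e\}\subseteq D$, $H\cap D=\emptyset$, and
$$\gcd\left(\frac{\ell^s-1}{\ell-1},\ \frac{p^t-1}{p-1}\right)>\max\left(\ell^{\lceil s/2\rceil},\ p^{\lceil t/2\rceil}\right).$$
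\item[{\rm (ii)}] $D\cap N$ is a nontrivial PDS of (negative) Latin square type in $N$, and $\Delta/v=p^{\pm\alpha}$ for some $\alpha\ge1$ with $p^\alpha\equiv1\pmod\ell$.
\end{itemize}
For given $\ell$ and $p$, such a set $D$ exists for only finitely many pairs $(s,t)$.
\end{theorem}

{\bf Note:} In case (ii) the exponent $s$ is even. So if $s$ and $t$ are both odd, every nontrivial regular PDS in $G$ is as in (i).

\medskip

The second theorem allows the prime $2$.

\begin{theorem}\label{three}
Let $D$ be a nontrivial regular PDS in an abelian group $G$ whose order $v$ has at least three prime divisors. Then $\Delta/v=2^j$ for some integer $j$. In particular, the odd part of $v$ is a square. Moreover, $D$ is of (negative) Latin square type in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $\beta\in\{0,-2\}$;
\item[{\rm (ii)}] the numbers $|Q|-1$, where $Q$ runs over the Sylow subgroups of $G$, have greatest common divisor $1$;
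\item[{\rm (iii)}] $v$ is odd.
\end{itemize}
\end{theorem}

The last sentence of Theorem \ref{two} depends on two results from Diophantine approximation. They are used nowhere else, and we quote only the special cases we need.

\begin{proposition}{\rm (Corvaja and Zannier \cite{CZ})}\label{CZ}
Let $\ell$ and $p$ be distinct primes and let $c>0$. Then $\gcd(\ell^s-1,p^t-1)<\max(\ell^s,p^t)^c$ for all but finitely many pairs of positive integers $(s,t)$.
\end{proposition}

\begin{proposition}{\rm (Yu \cite{Yu})}\label{Yu}
For each prime $p$ there is a constant $c$ with the following property. If $z_1$, $z_2$ are nonzero integers, $j\ge1$ and $z_1z_2^j\ne1$, then the exponent of $p$ in $z_1z_2^j-1$ is at most $c\log(3|z_1|)\log(3|z_2|)\log(3j)$.
\end{proposition}

\section{Restriction to Hall subgroups}

It is convenient to treat a PDS and its dual together. Let $K\ne\{e\}$ be an abelian group of order $v$, with character group $\widehat K$ and principal character $\chi_0$. For a function $\phi$ on $K$ we write $\widehat\phi(\chi)=\sum_g\phi(g)\chi(g)$.

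A {\it pair on $K$ with scale $n$} consists of functions $f:K\to\mathbb Z$ and $f^*:\widehat K\to\mathbb Z$, both taking the values $\pm1$ on non-identity elements, such that
$$\widehat f=nf^*.$$
Here $n$ is a positive or negative divisor of $v$. Put $n^*=v/n$. Since $\widehat f$ is rational, Galois conjugation gives $f(g^j)=f(g)$ whenever $\gcd(j,v)=1$. By Fourier inversion $\widehat{f^*}=n^*f$, so $(f^*,f)$ is a pair with scale $n^*$, the {\it dual} pair. We call the pair {\it balanced} if $n=n^*$. Put
$$X=f(e),\quad Y=f^*(\chi_0),\quad S=\sum_{g\ne e}f(g),\quad T=\sum_{\chi\ne\chi_0}f^*(\chi).$$
Evaluation at the identity and Parseval's identity give
\begin{equation}\label{ST}
S=nY-X,\qquad T=n^*X-Y,
\end{equation}
\begin{equation}\label{pars}
n^*(X^2+v-1)=n(Y^2+v-1).
\end{equation}
From (\ref{ST}) we get $(v-1)X=S+nT$, and hence $|X|\le|n|+1$.

For a real function $\phi$ with $\phi(g^{-1})=\phi(g)$, define the variance
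$$V(\phi)=\sum_{g,g'\ne e}(\phi(g)-\phi(g'))^2.$$
Then $V(\widehat\phi)=vV(\phi)$. Indeed, neither side changes if we add a constant to $\phi$ or alter $\phi(e)$. We may thus assume $\phi(e)=\widehat\phi(\chi_0)=0$, and then the formula is Parseval's identity. Taking $\phi=f$, we find a rational number $W$ with
\begin{equation}\label{W}
nW=(v-1)^2-S^2,\qquad n^*W=(v-1)^2-T^2.
\end{equation}

The set $D_f=\{g\ne e:f(g)=1\}$ satisfies $2\chi(D_f)=nf^*(\chi)-X-1$ for $\chi\ne\chi_0$. So $D_f$ is a regular PDS and $X\equiv n+1\pmod 2$. There are three kinds of pairs, and each kind is preserved by duality.

\begin{itemize}
\item {\it Constant type}: $f$ is constant on $K\setminus\{e\}$. Equivalently, $W=0$ and $|S|=|T|=v-1$.
\item {\it Subgroup type}: $f=\kappa(2\cdot1_U-1)$ on $K\setminus\{e\}$, for a sign $\kappa$ and a proper subgroup $U\ne\{e\}$. Then $|U|=|n|$, and $f^*=\kappa'(2\cdot 1_{U^\perp}-1)$ away from $\chi_0$, where $\kappa'=\kappa\,\mathrm{sgn}(n)$. Hence
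\begin{equation}\label{subgroup}
S=\kappa(2|n|-1-v),\qquad T=\kappa'(2|n^*|-1-v).
\end{equation}
\item {\it Nontrivial}: $D_f$ is nontrivial. Then $\sqrt\Delta=|n|$ and $\beta=-X-1$. By Proposition \ref{Ma}(i) and parity,
\begin{equation}\label{nontriv}
|X|\le|n|-3,\qquad|Y|\le|n^*|-3.
\end{equation}
\end{itemize}

Conversely, let $D$ be a nontrivial regular PDS in a group of non-prime power order. Put $f(e)=-\beta-1$, and let $f$ be $1$ on $D$ and $-1$ elsewhere. By Proposition \ref{Ma}(ii) this gives a nontrivial pair with scale $\delta$, and $\Delta/v=n/n^*$.

A nontrivial pair is balanced if and only if $D_f$ is of (negative) Latin square type. To see this, take $n=n^*>0$. Then $Y=\eps X$ by (\ref{pars}), for a sign $\eps$. By (\ref{ST}), $|D_f|=r(n-\eps)$ with $r=(n-\eps\beta)/2$, and the values of $\lambda$ and $\mu$ follow from $\beta$ and $\Delta=n^2$. The converse is immediate.

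\medskip

The next lemma is Ma's theorem on sub-partial difference sets \cite{MA94a}, together with the exact number of elements in each coset. Its proof uses a congruence of the kind found in \cite{LMS} and a variance argument as in \cite{Wang}.

\begin{lemma}\label{restrict}
Let $(f,f^*)$ be a pair with scale $n$ on $N\times H$, where $|N|,|H|>1$ are coprime and $|H|$ is odd. Write $n=ab$, where $a$ divides $|N|$ and $b$ divides $|H|$, and put $a^*=|N|/a$ and $b^*=|H|/b$.
\begin{itemize}
\item[{\rm (i)}] The signs of $a$ and $b$ can be chosen so that, for some even integer $C$,
\begin{equation}\label{fibre}
\sum_{h\in H}f(gh)=b\,(C+f(g))\qquad\mbox{for all }g\in N\setminus\{e\}.
\end{equation}
\item[{\rm (ii)}] Whenever {\rm (\ref{fibre})} holds, there is an even integer $C^*$ with
\begin{equation}\label{dualfibre}
\sum_{\psi\in\widehat H}f^*(\chi\psi)=b^*(C^*+f^*(\chi))\qquad\mbox{for all }\chi\in\widehat N\setminus\{\chi_0\}.
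\end{equation}
The restrictions of $f$ to $N$ and of $f^*$ to $\widehat N$ become a pair with scale $a$ when their values at the identity are replaced by
\begin{equation}\label{XN}
X_N=X-aC^*,\qquad Y_N=Y-a^*C.
\end{equation}
\item[{\rm (iii)}] If {\rm (\ref{fibre})} holds with $b<0$, $H$ is a $p$-group, and $f$ is not constant on $N\setminus\{e\}$, then $p=3$.
\end{itemize}
\end{lemma}

{\bf Proof:} For $g\in N$ and $\chi\in\widehat N$ put
$$F(g)=\frac1b\sum_{h\in H}f(gh),\qquad F^*(\chi)=\frac1{b^*}\sum_{\psi\in\widehat H}f^*(\chi\psi).$$
In this proof, transforms and variances are taken on $N$ and $\widehat N$. We have $\widehat F=af^*$ and $\widehat{F^*}=a^*f$. By inversion $|N|F$ is integer valued. So is $bF$, and hence $F$ is integer valued. The same holds for $F^*$.

Let $g\ne e$. Since $f(gh)=f(gh^{-1})$, we have $bF(g)\equiv f(g)+|H|-1\pmod 4$. Thus $F(g)$ is odd, and $|F(g)-F(g')|\ge|f(g)-f(g')|$ for all $g,g'\ne e$. The same is true of $F^*$ and $f^*$. Therefore
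$$V(f)\le V(F)=\frac a{a^*}V(f^*)\le\frac a{a^*}V(F^*)=V(f).$$
Equality holds term by term, so $F=C\pm f$ on $N\setminus\{e\}$ with $C$ even. Changing the signs of $a$ and $b$ if necessary, we obtain (i).

For (ii), put $f_N=F-C$ and $X_N=f_N(e)$. Then $\widehat{f_N}=af_N^*$, where $f_N^*$ agrees with $f^*$ except that $f_N^*(\chi_0)=Y-a^*C$. So $(f_N,f_N^*)$ is a pair. From $\widehat{F^*}=a^*f$ we get $F^*=f_N^*+(X-X_N)/a$. The constant $C^*=(X-X_N)/a$ is an even integer, because $F^*$ and $f^*$ are odd away from $\chi_0$.

For (iii), the $(p-1)$-th roots of unity modulo $|H|$ act on $H\setminus\{e\}$ with orbits of length $p-1$, and $h\mapsto f(gh)$ is constant on each orbit. Hence $bF(g)\equiv f(g)+|H|-1\pmod{2(p-1)}$. Subtracting two such congruences with different values of $f(g)$ gives $b\equiv1\pmod{p-1}$. If $b<0$, then also $b\equiv-1\pmod{p-1}$, so $p=3$. \qed

\medskip

For powers $B,P>1$ of the same odd prime, put
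\begin{align*}
\varphi_1(B,P)&=\frac{B^2P-1}{B(P-1)}=B+\frac{B^2-1}{B(P-1)},\\
\varphi_2(B,P)&=\frac{(B-1)(BP-1)}{B(P-1)}=B-1+\frac{(B-1)^2}{B(P-1)}.
\end{align*}
Both numbers lie strictly between $B-1$ and $BP/(P-1)$. In lowest terms, each has as denominator $B$ times a divisor of $P-1$.

\begin{lemma}\label{numeric}
If $B,P$ and $B',P'$ belong to different odd primes, then $\varphi_i(B,P)\ne\varphi_j(B',P')$ for all $i,j\in\{1,2\}$.
\end{lemma}

{\bf Proof:} Suppose the two numbers are equal, with $B<B'$. Comparing denominators shows that $B'$ divides $P-1$. Then $\varphi_i(B,P)<B+1\le B'-1<\varphi_j(B',P')$, a contradiction. \qed

\section{Groups of odd order with two prime divisors}

For an unbalanced pair and $\eps=\pm1$ we define the {\it slope}
$$\sigma_\eps=\frac{T+\eps S}{n-n^*}.$$
Passing to the dual pair changes at most the sign of $\sigma_\eps$.

\begin{lemma}\label{slope}
Consider a pair on a $p$-group, $p$ odd, with $\{|n|,|n^*|\}=\{B,BP\}$ and $B,P>1$. The denominator of $\sigma_\eps$ is a power $\pi$ of $p$ times a divisor of $P-1$.
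\begin{itemize}
\item[{\rm (i)}] For constant type, $|\sigma_\eps|$ is $0$ or $2\varphi_1(B,P)$.
\item[{\rm (ii)}] For subgroup type, $\sigma_\eps=-2\kappa$ if $\mathrm{sgn}(n)=-\eps$, and otherwise $|\sigma_\eps|=2\varphi_2(B,P)$.
\item[{\rm (iii)}] For a nontrivial pair, $\pi>P$, $|\sigma_\eps|>2(P-1)$ and $B<2\pi^2$.
\end{itemize}
\end{lemma}

{\bf Proof:} The first assertion holds because $|n-n^*|=B(P-1)$. Part (i) is clear, and (ii) follows from (\ref{subgroup}).

For (iii) we may assume by duality that $n^*=Pn$. By (\ref{ST}), $T+\eps S\equiv-\eps(X+\eps Y)\pmod B$. Hence $\pi=B/E$, where $E=\gcd(B,X+\eps Y)$. Equation (\ref{pars}) becomes
\begin{equation}\label{ppars}
P(X^2-1)-(Y^2-1)=B^2P(1-P).
\end{equation}
Since $PX^2\equiv PY^2\pmod{PE}$, it follows that $PE$ divides $Y^2-1$.

Put $z=BP+1-|Y|$. This number is even, and $z\ge4$ by (\ref{nontriv}). As $PE$ divides $z$ or $z-2$, we have $z\ge2PE$. On the other hand, (\ref{ppars}) can be written as
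$$z\,(BP+1+|Y|)=P\big((B+1)^2-X^2\big).$$
This gives $z<(B+1)^2/B<2B$. Thus $PE<B$, that is, $\pi>P$.

Next, $|S|\le B|Y|+B-3$, so $v-1-|S|>B(z-2)$. By (\ref{W}) we have $T^2-S^2=W(n-n^*)\ne0$. Therefore
$$|\sigma_\eps|=\frac{|W|}{|T-\eps S|}\ge\frac{(v-1)^2-S^2}{B(v-1+|S|)}>z-2\ge2(P-1).$$

Finally, write $Y=\eta+PEy$ and $X=-\eps\eta+Ex$, with $\eta=\pm1$ and integers $x,y$. By (\ref{nontriv}), $|x|<\pi$ and $|y|<\pi$. Dividing (\ref{ppars}) by $PE$ gives
$$E(x^2-Py^2)-2\eta(\eps x+y)=E\pi^2(1-P).$$
So $E$ divides $\eps x+y$. This integer is nonzero, since otherwise $x^2=\pi^2$. Hence $E<2\pi$ and $B<2\pi^2$. \qed

\medskip

For the rest of this section $G=N\times H$ and $D$ are as in Theorem \ref{two}, and $(f,f^*)$ is the pair of $D$. Apply Lemma \ref{restrict}(i) to the cosets of $H$ and to the cosets of $N$. This gives factors $b$ and $a$ in the two versions of (\ref{fibre}), with $ab=\pm n$. Replacing $(f^*,n)$ by $(-f^*,-n)$ if necessary, we may assume $n=ab$. By Lemma \ref{restrict}(ii) we obtain a pair on $N$ with scale $a$ and a pair on $H$ with scale $b$. We denote their data by $v_i,X_i,Y_i,S_i,T_i,W_i$, with $i=1$ for $N$ and $i=2$ for $H$.

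By Proposition \ref{Ma}(ii), each of $|a|,|a^*|,|b|,|b^*|$ is at least $3$. Since $n\ne n^*$, we may assume $b\ne b^*$.

\begin{lemma}\label{key}
There is a sign $\eps$ such that the number $\sigma=-\eps(T_2+\eps S_2)/(b-b^*)$ satisfies
\begin{equation}\label{split}
T_1+\eps S_1=\sigma(a-a^*),\qquad W_1=\sigma(T_1-\eps S_1).
\end{equation}
\end{lemma}

{\bf Proof:} Summing $\widehat f=nf^*$ over $\widehat N$ and over $\widehat H$ gives
$$a^*(X+S_2)=b(Y+T_1),\qquad b^*(X+S_1)=a(Y+T_2).$$
With $u=v_2-v_1\ne0$, the solution of this system is
\begin{equation}\label{uX}
\begin{aligned}
uX&=v_1S_2-v_2S_1+n(T_2-T_1),\\
uY&=v_1T_2-v_2T_1+n^*(S_2-S_1).
\end{aligned}
\end{equation}
Squaring, and using $nn^*=v_1v_2=v$, we obtain
$$u(n^*X^2-nY^2)=n^*(v_2S_1^2-v_1S_2^2)-n(v_2T_1^2-v_1T_2^2)-2v(S_1T_2-S_2T_1).$$
By (\ref{pars}), the left side is $u(n-n^*)(v-1)$. By (\ref{W}),
\begin{align*}
v_2S_1^2-v_1S_2^2&=-u(v-1)-v_2aW_1+v_1bW_2,\\
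v_2T_1^2-v_1T_2^2&=-u(v-1)-v_2a^*W_1+v_1b^*W_2.
\end{align*}
After substituting and dividing by $v$, we are left with
\begin{equation}\label{star}
(a-a^*)W_2-(b-b^*)W_1+2(S_1T_2-S_2T_1)=0.
\end{equation}
Now consider the matrices
$$M_1=\begin{pmatrix}T_1+S_1&a-a^*\\ W_1&T_1-S_1\end{pmatrix},\qquad
M_2=\begin{pmatrix}-T_2-S_2&b-b^*\\ -W_2&T_2-S_2\end{pmatrix}.$$
Both are singular by (\ref{W}), and (\ref{star}) says that $M_1+M_2$ is singular too. Since $b\ne b^*$, the matrix $M_2$ has rank one. So either the rows of $M_1$ are multiples of the first row of $M_2$, or the columns of $M_1$ are multiples of the second column of $M_2$. The first alternative is (\ref{split}) with $\eps=1$, and the second is (\ref{split}) with $\eps=-1$. \qed

\medskip

{\bf Proof of Theorem \ref{two}:} Take $\eps$ and $\sigma$ from Lemma \ref{key}. Up to sign, $\sigma$ is the slope $\sigma_\eps$ of the pair on $H$. Let $B$, $P$ and $\pi$ be the numbers of Lemma \ref{slope} for this pair, and put $A=\min(|a|,|a^*|)$.

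\medskip

{\it Step 1. One of the following holds:
\begin{itemize}
\item[{\rm (A)}] both restricted pairs are of constant type, and $\sigma=0$;
\item[{\rm (B)}] both are of subgroup type, and $\mathrm{sgn}(a)=\mathrm{sgn}(b)=-\eps$;
\item[{\rm (C)}] the pair on $N$ is balanced and nontrivial.
\end{itemize}}

First suppose $a\ne a^*$. By (\ref{split}), $\sigma$ is the slope $\sigma_\eps$ of the pair on $N$. Let $A$, $P'$ and $\pi'$ be the numbers of Lemma \ref{slope} for that pair. Comparing the two descriptions of the denominator of $\sigma$, we see that $\pi'$ divides $P-1$ and $\pi$ divides $P'-1$.

If both pairs are nontrivial, then $P'<\pi'<P<\pi<P'$, which is impossible.

Suppose exactly one pair is nontrivial, say the one on $H$. Then $\sigma$ is not an integer, so $|\sigma|=2\varphi_i(A,P')<3A$ for some $i$, and $\pi'=A$. The odd number $A$ divides the even number $P-1$. Thus $|\sigma|<3(P-1)/2$, contrary to Lemma \ref{slope}(iii).

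So neither pair is nontrivial. By Lemma \ref{numeric}, $\sigma$ is an integer, and Lemma \ref{slope} gives (A) or (B).

Now suppose $a=a^*$. Then (\ref{split}) gives $T_1=-\eps S_1$ and $W_1=-2\eps\sigma S_1$. By (\ref{W}) we cannot have $S_1=W_1=0$. Hence
\begin{equation}\label{sig}
S_1\ne0,\qquad|\sigma|=\frac{|W_1|}{2|S_1|}.
\end{equation}
If the pair on $N$ is of constant type, then $\sigma=0$. If it is of subgroup type, then $\mathrm{sgn}(a)=-\eps$, $|S_1|=(A-1)^2$ and $|W_1|=4(A-1)^2$, so $|\sigma|=2$. By Lemma \ref{slope} for $H$, these two cases give (A) and (B) respectively. Otherwise (C) holds.

\medskip

{\it Step 2. Case {\rm (B)} does not occur.}

By Lemma \ref{restrict}(iii), $b<0$ forces $p=3$ and $a<0$ forces $\ell=3$. So $a,b>0$ and $\eps=-1$. Let $\kappa_1$ and $\kappa_2$ be the signs in (\ref{subgroup}) for the two pairs. Lemma \ref{slope}(ii) gives $\sigma=-2\kappa_2$. We also have
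$$W_1=4(a-1)(a^*-1),\qquad T_1+S_1=-2\kappa_1(a-1)(a^*-1),$$
so (\ref{split}) gives $\sigma=-2\kappa_1$. Thus $\kappa_1=\kappa_2$. Substituting (\ref{subgroup}) into (\ref{uX}), we find $X=\kappa_1(1-n)$. This contradicts (\ref{nontriv}).

\medskip

{\it Step 3. Case {\rm (A)} gives {\rm (i)}, and occurs only finitely often.}

Here $T_i=-\eps S_i$ and $|S_i|=v_i-1$ for $i=1,2$. If $S_1$ and $S_2$ have the same sign, then (\ref{uX}) gives $X=\pm(1-\eps n)$, contrary to (\ref{nontriv}). So, after interchanging $N$ and $H$ if necessary, $N\setminus\{e\}\subseteq D$ and $H\cap D=\emptyset$.

By (\ref{fibre}), $|D\cap gH|$ is the same multiple of $b$ for all $g\in N\setminus\{e\}$. Likewise $|D\cap Nh|$ is the same multiple of $a$ for all $h\in H\setminus\{e\}$. Let $\rho=j/m$, in lowest terms, be the proportion of the elements of $G\setminus(N\cup H)$ which lie in $D$. As $D$ is nontrivial, $0<\rho<1$. We have
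$$|D\cap Nh|=\rho(v_1-1),\qquad|D\cap gH|=1+\rho(v_2-1).$$
The orbits used in the proof of Lemma \ref{restrict}(iii) show that $\ell-1$ divides $\rho(v_1-1)$ and $p-1$ divides $\rho(v_2-1)$. Hence $m$ divides the greatest common divisor in (i).

Moreover, $a$ divides $\rho(v_1-1)$, so $a$ divides $j$. Similarly $b$ divides $v_2-|D\cap gH|=(1-\rho)(v_2-1)$, so $b$ divides $m-j$. Thus $m\ge|a|+|b|$.

Since $T_1$ and $T_2$ also have opposite signs, the same argument applies to the dual pair. It shows that the greatest common divisor is at least $|a^*|+|b^*|$. Now $\max(|a|,|a^*|)\ge\ell^{\lceil s/2\rceil}$ and $\max(|b|,|b^*|)\ge p^{\lceil t/2\rceil}$, which proves (i). By Proposition \ref{CZ}, the inequality in (i) holds for only finitely many $(s,t)$.

\medskip

{\it Step 4. Case {\rm (C)} gives {\rm (ii)}, and occurs only finitely often.}

The set $D\cap N$ is of (negative) Latin square type, and $\Delta/v=P^{\pm1}$. Write $P=p^\alpha$. Since $Y_1=\pm X_1$, we have $S_1=(a'-1)X_1$ with $a'=\pm A$. The integer $X_1$ is even, and $2\le|X_1|\le A-3$ by (\ref{sig}) and (\ref{nontriv}). Equations (\ref{W}) and (\ref{sig}) give
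\begin{equation}\label{latin}
|\sigma|=\frac{|a'-1|\,\big((a'+1)^2-X_1^2\big)}{2A\,|X_1|}.
\end{equation}
As $A$ does not divide $X_1^2-1$, the denominator of $\sigma$ is divisible by $\ell$. This denominator divides $B(P-1)$, so $\ell$ divides $P-1$. This proves (ii).

More precisely, put $d=\gcd(A,P-1)$. By (\ref{latin}), $A$ divides $(P-1)(X_1^2-1)$. Hence
\begin{equation}\label{cong}
X_1=\pm1+yA/d,\qquad\mbox{with an integer }y,\ 0<|y|<d.
\end{equation}
Equation (\ref{latin}) also shows that $\pi$ divides $X_1$, so $\pi<A$.

Next we bound $B$ and $P$ in terms of $A$. If the pair on $H$ is nontrivial, then $P<\pi$ and $B<2\pi^2$. Otherwise $|\sigma|=2\varphi_i(B,P)$ for some $i$, because $\sigma$ is not an integer. Then $B=\pi$, and $|\sigma|$ exceeds an integer by a positive amount less than $2B/(P-1)$. By (\ref{latin}) this amount is greater than $1/(2A^2)$. In both cases
\begin{equation}\label{bounds}
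B<2\pi^2<2A^2,\qquad P\le4A^3.
\end{equation}
It therefore suffices to bound $A$ in terms of $\ell$ and $p$.

By (\ref{cong}) we have $A-1-|X_1|\ge\max(2,A/d-2)\ge A/(2d)$. Also $(a'+1)^2-X_1^2\ge2|X_1|(A-1-|X_1|)$ and $|a'-1|\ge2A/3$. So (\ref{latin}) gives $|\sigma|\ge A/(3d)$. On the other hand, $|\sigma|\le2(v_2-1)/(B(P-1))<3B$. With (\ref{bounds}) we obtain
\begin{equation}\label{lower}
\pi^2>\frac A{18d}.
\end{equation}

In the following estimates the implied constants depend only on $\ell$ and $p$. The exponent of $\ell$ in $p^\alpha-1$ is at most the sum of its exponents in $p^{\ell-1}-1$ and in $\alpha$. Hence $d\ll\alpha\ll\log A$ by (\ref{bounds}). If $A$ is large, then $A/d=\ell^j$ with $1\le j\ll\log A$. By (\ref{cong}), $X_1=\pm(z\ell^j-1)$ with $z=\pm y$. Since $\pi$ divides $X_1$, Proposition \ref{Yu} gives $\log\pi\ll(\log\log A)^2$. Together with (\ref{lower}), this bounds $A$. \qed

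\section{Groups whose order has at least three prime divisors}

{\bf Proof of Theorem \ref{three}:} Let $H_1$ and $H_2$ be the Sylow subgroups for any two odd primes dividing $v$. Write $G=N\times H_1\times H_2$, where $N\ne\{e\}$ may have even order. Apply Lemma \ref{restrict} to the pair of $D$ with $H=H_i$. This gives numbers $b_i$, $b_i^*$, $C_i$, $C_i^*$, and pairs on $NH_2$ and $NH_1$. Put $a=n/(b_1b_2)$, $a^*=|N|/a$ and $B=\min(|b_1|,|b_2|)$. By Proposition \ref{Ma}(ii), $B\ge3$ and $|b_1b_2|\ge5B$.

Relations (\ref{fibre}) and (\ref{dualfibre}) for $H_i$ remain valid, with the same constants, for the pair on $NH_i$. So we can restrict once more, and obtain a pair on $N$ with scale $a$. The two ways of reaching $N$ give the same pair, because a pair is determined by its scale and its values away from the identity. By (\ref{XN}),
$$X-X_N=a(C_1^*+b_1C_2^*)=a(C_2^*+b_2C_1^*),$$
and similarly for $Y$. Hence the numbers
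$$y=\frac{C_i^*}{b_i-1},\qquad x=\frac{C_i}{b_i^*-1}$$
do not depend on $i$. Put $\xi=X_N-ay$ and $\zeta=Y_N-a^*x$. The pairs on $N$, $NH_1$, $NH_2$ and $G$ have scales $aw$, and their duals have scales $a^*w^*$, where
$$(w,w^*)=(1,1),\quad(b_1,b_1^*),\quad(b_2,b_2^*),\quad(b_1b_2,b_1^*b_2^*).$$
Their values at the identity are $awy+\xi$ and $a^*w^*x+\zeta$. For each of them, (\ref{pars}) can be written as
\begin{equation}\label{four}
(y^2-1)aw+2\xi y+\frac{\xi^2-1}{aw}=(x^2-1)a^*w^*+2\zeta x+\frac{\zeta^2-1}{a^*w^*}.
\end{equation}
Define
$$L=(y^2-1)a-\frac{\xi^2-1}{ab_1b_2},\qquad L^*=(x^2-1)a^*-\frac{\zeta^2-1}{a^*b_1^*b_2^*}.$$
Subtracting the first of the four equations (\ref{four}) from the last, and the third from the second, we get
\begin{equation}\label{LL}
(b_1b_2-1)L=(b_1^*b_2^*-1)L^*,\qquad(b_1-b_2)L=(b_1^*-b_2^*)L^*.
\end{equation}

We claim that $L\ne0$. Suppose $L=0$, that is, $\xi^2-1=(y^2-1)a^2b_1b_2$. If $y^2=1$, then $\xi^2=1$, and $X=ny+\xi$ violates (\ref{nontriv}). So $\tau=\big||y|-1\big|$ is positive. As $C_i^*$ and $b_i-1$ are even, $\tau\ge2/(B+1)$. From $|X_N|\le|a|+1$ we get $|\xi|\le|a|(1+|y|)+1$, and hence
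$$|\xi^2-1|\le a^2(1+|y|)(3+|y|).$$
It follows that $\tau|b_1b_2|\le3+|y|\le4+\tau$. But $\tau(|b_1b_2|-1)\ge2(5B-1)/(B+1)\ge7$. This contradiction proves the claim.

Now (\ref{LL}) gives $(b_1-b_2)(b_1^*b_2^*-1)=(b_1^*-b_2^*)(b_1b_2-1)$, which rearranges to
$$(|H_1|-1)(b_2^*-b_2)=(|H_2|-1)(b_1^*-b_1).$$
Suppose one of the differences $b_i^*-b_i$ is nonzero. Then both are nonzero, and the two numbers $(|H_i|-1)/|b_i^*-b_i|$ are equal. These are values of $\varphi_1$ belonging to different primes, contrary to Lemma \ref{numeric}. Hence $b_i=b_i^*$. This holds for every odd prime divisor of $v$, so $\Delta/v=n/n^*$ is a power of $2$. It equals $1$ if $v$ is odd, which proves (iii).

We now have $w=w^*$ in (\ref{four}), and the equation holds for more than two values of $w$. So we may compare coefficients. With $\theta=a/a^*=\Delta/v$, this gives
\begin{equation}\label{coeff}
x^2-1=\theta(y^2-1),\qquad\xi^2-1=\theta(\zeta^2-1),\qquad\xi y=\zeta x.
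\end{equation}

To prove (i), let $\beta\in\{0,-2\}$, so that $X=\pm1$. From $X-X_N=a(b_1b_2-1)y$ we obtain
$$|y|\le\frac{|a|+2}{|a|(5B-1)}\le\frac3{5B-1}<\frac2{B+1}.$$
Since the $C_i^*$ are even, $y=0$, and so $\xi=X=\pm1$. Now (\ref{coeff}) gives in turn $\zeta^2=1$, $x=0$ and $\theta=1$.

To prove (ii), suppose $\theta\ne1$. Squaring the last equation of (\ref{coeff}) and using the other two, we get $(1-\theta)(y^2-\zeta^2)=0$. It follows that $(\xi,\zeta)=\eta(x,y)$ for a sign $\eta$. Therefore
$$(|N|-1)x=aY_N-\eta X_N,\qquad(|N|-1)y=a^*X_N-\eta Y_N$$
are integers. Let $m$ be the least common denominator of $x$ and $y$. Then $m$ divides $|N|-1$. It also divides $b_i-1$, and hence $|H_i|-1$. The numbers $x$ and $y$ are determined by $H_1$ alone, and $H_2$ can be any other Sylow subgroup of odd order. So $m$ divides $|Q|-1$ for every Sylow subgroup $Q$ of odd order. As $m$ divides $|N|-1$, the same holds for the Sylow $2$-subgroup.

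It remains to show that $m>1$. Choose $i$ with $|b_i|\ge5$. By (\ref{fibre}) and (\ref{dualfibre}), $|C_i|$ and $|C_i^*|$ are at most $|b_i|+1$, so $|x|<2$ and $|y|<2$. If one of $x^2$ and $y^2$ equals $1$, then both do, and $X=ny+\eta x$ violates (\ref{nontriv}). Thus $m=1$ would force $x=y=0$, and then $\theta=1$. So $m>1$, which proves (ii). \qed

\section{Applications}

We begin with McFarland's conjecture.

\begin{theorem}\label{McF}
Let $D$ be a reversible $(v,k,\lambda)$ difference set in an abelian group, with $1<k<v-1$. If $v$ has at least three prime divisors, then $v=4(k-\lambda)$. Consequently, any counterexample to McFarland's conjecture has order $2^sp^t$ for a single odd prime $p$.
\end{theorem}

{\bf Proof:} The nonprincipal character values of $D$ are $\pm\sqrt{k-\lambda}$, and $k-\lambda\ge2$. So $D\setminus\{e\}$ is a regular PDS with $\Delta=4(k-\lambda)$ and $\beta\in\{0,-2\}$. It is nontrivial by Proposition \ref{Ma}(i). Theorem \ref{three}(i) gives $v=\Delta$. For the last sentence, note that $\Delta$ is even. By Proposition \ref{Ma}(ii), $v$ is therefore even unless it is a prime power. \qed

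\medskip

Theorems \ref{two} and \ref{three} also give the following.

\begin{corollary}
Fix a finite set of odd primes, and consider the integers $v$ which are composed of these primes and are not prime powers. For all but finitely many such $v$, every nontrivial regular PDS in an abelian group of order $v$ is of (negative) Latin square type. In particular, $v$ is a square whenever such a PDS exists.
\end{corollary}

The next corollary extends the theorem of De Winter and Wang on order $8p^3$.

\begin{corollary}
If $m$ is composite and square-free, then every regular PDS in an abelian group of order $m^3$ is trivial.
\end{corollary}

{\bf Proof:} If $m$ has at least three prime divisors, apply Theorem \ref{three}. If $m=2p$, this is the main result of \cite{DW}. Let $m=\ell p$ with odd primes $\ell<p$. A nontrivial regular PDS would be as in Theorem \ref{two}(i). But the greatest common divisor there is at most $\ell^2+\ell+1$, which is less than $p^2$. \qed

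\medskip

Finally, we explain why case (i) of Theorem \ref{two} will be hard to remove. Goormaghtigh's equation is
\begin{equation}\label{goor}
\frac{q^m-1}{q-1}=\frac{u^j-1}{u-1},\qquad q\ne u,\quad m,j\ge3.
\end{equation}
Its known solutions give the common values $31$ and $8191$, and Goormaghtigh's conjecture that there are no others is open, see \cite{JZ}. As far as we know, it is open even when $q$ and $u$ are odd prime powers. For $u=2$, the following construction is McFarland's \cite{McF}.

\begin{theorem}\label{construction}
Suppose that $q$ and $u$ are coprime prime powers satisfying {\rm (\ref{goor})}. Then the additive group $\mathbb F_u^j\times\mathbb F_q^m$ contains a nontrivial regular PDS which is not of (negative) Latin square type. It contains every nonzero element of the first factor and no element of the second.
\end{theorem}

{\bf Proof:} Let $c$ be the common value in (\ref{goor}). Let $N_1,\dots,N_c$ be the one-dimensional subspaces of $\mathbb F_u^j$, and let $H_1,\dots,H_c$ be the hyperplanes of $\mathbb F_q^m$. Put
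$$D=\bigcup_{i=1}^c\,(N_i\setminus\{0\})\times H_i.$$
Let $\chi$ and $\psi$ be characters of the two factors. If $\psi$ is nonprincipal, then it is trivial on exactly one $H_i$, and
$$(\chi\psi)(D)=q^{m-1}\chi(N_i\setminus\{0\})\in\{-q^{m-1},\ (u-1)q^{m-1}\}.$$
If $\psi$ is principal and $\chi$ is not, the value is $-q^{m-1}$. So $D$ is a regular PDS with $\sqrt\Delta=uq^{m-1}$ and $\beta=(u-2)q^{m-1}$. It is nontrivial by Proposition \ref{Ma}(i), and $\Delta/v=q^{m-2}u^{2-j}\ne1$. \qed

\medskip

The solution $(q,m,u,j)=(5,3,2,5)$ gives the $(4000,775,150)$ difference set. So ``three'' cannot be replaced by ``two'' in Theorem \ref{three} or in Theorem \ref{McF}. A solution in coprime odd prime powers would give a PDS as in Theorem \ref{two}(i).

\bigskip

{\bf Open problems:}
\begin{enumerate}
\item Can case (ii) of Theorem \ref{two} occur? We know of no example, but we have only proved that there are finitely many for each pair of primes.
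\item Can $j\ne0$ occur in Theorem \ref{three}? The order would have to be even, and the numbers $|Q|-1$ would need a common divisor greater than $1$.
\item Our results say nothing about the orders $2^sp^t$. Do infinitely many of these orders, with $s,t\ge1$, admit a nontrivial PDS which is not of (negative) Latin square type?
\end{enumerate}

\end{document}
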